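# Viscous shocks for the stochastic Burgers equation: short proofs of stationarity and stability, with an exponential rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunlap and Ryzhik proved that viscous shocks of the stochastic Burgers equation have stationary laws in their own reference frame, and that these shocks are stable. We give short proofs of both theorems. Stationarity follows from one change of variables on a unit interval. Stability follows from a linear identity between four solutions of the stochastic heat equation, which gives a pointwise error bound and replaces the original compactness and classification argument. The bound also yields almost sure exponential convergence, at a rate that does not depend on the noise.

## 1. Results

We work in the setting of [DGR, DR]. Consider

$$du=\tfrac12\,\partial_x(u_x-u^2)\,dt+d(V_x),\qquad t\ge 0,\ x\in\mathbb R. \tag{1}$$

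Here $V=\rho*W$, where $dW$ is space-time white noise and $\rho\in C^\infty(\mathbb R)\cap H^1(\mathbb R)$. As in those papers, we use the continuous, spatially smooth version of $V$. Put $\sigma=\|\rho\|_{L^2}$.

Let $\mathcal X$ be the Fréchet space of continuous functions for which the norms $\sup_x|v(x)|/(1+|x|)^\ell$, $\ell>1/2$, are all finite. A *solution* means a solution of (1) in $C([0,\infty);\mathcal X)$. All solutions are driven by the same noise, and random initial data are independent of it. Write $\theta_yv=v(\cdot+y)$.

For $\mathbf v=(v_B,v_T)\in\mathcal X^2$ and $b,\gamma\in\mathbb R$, the *shock profile* is

$$\mathscr S_{b,\gamma}[\mathbf v]=\frac{v_B}{1+e^{\gamma-I}}+\frac{v_T}{1+e^{I-\gamma}},\qquad I(x)=\int_b^x(v_T-v_B).$$

For a pair of solutions $\mathbf u=(u_B,u_T)$ with $\eta:=u_T-u_B>0$, a *shock position* is a continuous path $(b_t)_{t\ge0}$ satisfying

$$\dot b_t=\tfrac12\big(u_B+u_T-\partial_x\log\eta\big)(t,b_t),\qquad t>0. \tag{2}$$

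Let $\nu$ be a translation-invariant law on $\mathcal X^2$ under which $v_B<v_T$ everywhere and $(v_T-v_B)(0)$ is integrable. Define its tilt $\hat\nu^{[b]}$ by

$$\frac{d\hat\nu^{[b]}}{d\nu}(\mathbf v)=\frac{(v_T-v_B)(b)}{M[\mathbf v]},\qquad M[\mathbf v]=\lim_{L\to\pm\infty}\frac1L\int_0^L(v_T-v_B).$$

By Birkhoff's theorem, $M$ exists and is the conditional expectation of $(v_T-v_B)(b)$ given the translation-invariant events. So $M>0$ almost surely, and $\hat\nu^{[b]}$ is a probability measure.

**Theorem 1 (stationarity).** *Suppose that $\nu$ is also invariant under the evolution of pairs by (1). Let $\mathbf u(0)\sim\hat\nu^{[b]}$, let $u$ be the solution with $u(0)=\mathscr S_{b,\gamma}[\mathbf u(0)]$, and let $b_t$ solve (2) with $b_0=b$. Then for every $t\ge0$,*

$$\theta_{b_t-b}(u_B,u_T,u)(t)\overset{\rm law}{=}(u_B,u_T,u)(0).$$

Next fix constants $a_B<a_T$ and put $\delta=a_T-a_B$. Call $v\in\mathcal X$ a *shock centred at $b$* if

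$$p:=v-\mathscr S_{b,0}[a_B,a_T]\in L^1(\mathbb R)\quad\text{and}\quad\int p=0.$$

By the symmetry of the profile, the second condition says that $\int_{-\infty}^b(a_T-v)=\int_b^\infty(v-a_B)$. Call the shock *localized* if also $p(x)=O(e^{-\delta|x|/2})$. Let $\nu_{a_B,a_T}$ be the extremal invariant law with means $(a_B,a_T)$ constructed in [DGR].

**Theorem 2 (stability).** *Let $\mathbf u(0)\equiv(a_B,a_T)$. Let $u$ be a solution started from a shock centred at $b$. Let $b_t$ solve (2) with $b_0=b$, and put $S(t)=\mathscr S_{b_t,0}[\mathbf u(t)]$.*

*(i) Almost surely, $\|u(t)-S(t)\|_{L^1}\to0$ as $t\to\infty$.*

*(ii) If the initial shock is localized, then almost surely*

$$\limsup_{t\to\infty}\frac1t\log\|u(t)-S(t)\|_{L^1}\le-\frac{\delta^2}{8}.$$

*Equality holds for some localized shock.*

*(iii) Let $u_1,\dots,u_N$ start from localized shocks centred at $b^{(1)}=b,b^{(2)},\dots,b^{(N)}$. Put $\gamma_i=\delta\,(b^{(i)}-b^{(1)})$ and let $\mathbf v\sim\hat\nu^{[b]}_{a_B,a_T}$. Then, in law in $\mathcal X^{2+N}$,*

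$$\theta_{b_t-b}(u_B,u_T,u_1,\dots,u_N)(t)\longrightarrow\big(v_B,v_T,\mathscr S_{b,\gamma_1}[\mathbf v],\dots,\mathscr S_{b,\gamma_N}[\mathbf v]\big).$$

### Previous results

Theorem 1, with second moments assumed, is Theorem 1.1 of Dunlap and Ryzhik [DR]. Their Theorem 1.2 is parts (i) and (iii) of Theorem 2 for data lying between two profiles $\mathscr S_{0,\gamma_L}[a_B,a_T]$ and $\mathscr S_{0,\gamma_R}[a_B,a_T]$. Such data have $p=O(e^{-\delta|x|})$, so they are localized. Both theorems of [DR] are therefore covered in full.

The arXiv statement of [DR, Theorem 1.2] omits the factor $\delta$ in $\gamma_i$. This is a misprint, since $\mathscr S_{b',0}[a_B,a_T]=\mathscr S_{b,\delta(b'-b)}[a_B,a_T]$.

Dunlap and Sorensen proved the analogue of Theorem 1 for space-time white noise, following the proof in [DR]; see [DS1, Theorem 1.8]. There are related results for the KPZ fixed point [DS2] and for a diffusing particle on the torus [DG]. To my knowledge, the proofs in [DR] are the only earlier proofs of these two theorems, and no rate of convergence was known. Without noise, exponential stability is classical [IO, Sa], and $L^1$ stability is proved in [FS].

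### What is new

The main contribution is the simpler proofs.

- **Stationarity.** The proof in [DR] uses a weighted Grönwall estimate, a transformed PDE, and a comparison of ergodic averages in moving coordinates. We use conservation of mass and a single substitution (Lemmas 4 and 5).
- **Stability.** The proof in [DR] establishes the Feller property in the moving frame and tightness, and applies the Krylov–Bogolyubov theorem. It then classifies stationary shocks using the ordering theorem of [DGR], and finally removes a time average. We replace all of these steps by the identity (9) and a Gaussian concentration bound.

The rate in (ii) and the removal of the sandwich hypothesis in (i) are new by-products.

Several ideas are borrowed. The Cole–Hopf interpretation of the profile, the description of $b_t$ as a level line, and the uniform integrability step in (iii) come from [DR]. Lemma 5 is an instance of the invariance of Palm measures under balancing transports; see [LT, Proposition 4.5] and the work of Port–Stone, Geman–Horowitz and Mecke cited there. Gaussian concentration of the free energy is a standard tool for directed polymers. All of these steps are proved below, and no result of [DR] is used.

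## 2. Background facts

We quote four facts about (1). None concerns shocks, and Theorem 1 needs only the first two.

**(A) Well-posedness** [DGR, Theorem 1.1 and §2]. Almost surely, each $v\in\mathcal X$ is the initial value of a unique solution, which depends continuously on $v$. Solutions are classical in the following sense: for $t>0$, the function $u-V_x$ is $C^1$ in $t$ and $C^2$ in $x$, and

$$\partial_t(u-V_x)=\tfrac12\partial_x(u_x-u^2). \tag{3}$$

**(B) Comparison and conservation** [DGR, Propositions 3.1–3.3]. If $u(0)\le\tilde u(0)$, then $u(t)\le\tilde u(t)$ for all $t$. If $u(0)-\tilde u(0)\in L^1$, then $\int(u-\tilde u)(t)$ is constant and $\|(u-\tilde u)(t)\|_{L^1}$ is nonincreasing.

**(C) Constant data** [DGR, Lemma 5.3, Theorems 1.2 and 1.3]. Let $U_a$ be the solution started from the constant $a$. Then $\sup_t\mathbb E\,U_a(t,0)^2<\infty$. The pair $(U_{a_B},U_{a_T})(t)$ converges in law in $\mathcal X^2$ to $\nu_{a_B,a_T}$. Under this law, $v_B<v_T$ and $M=\delta$ almost surely. We use the convergence only for part (iii).

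**(D) Feynman–Kac formula** [BC], [DGR, §5]. We have $U_0=-\partial_x\log Z_0$, where $Z_0>0$ solves $dZ=\frac12Z_{xx}\,dt-Z\,dV$ with initial value $1$, and

$$Z_0(t,0)=\mathrm E_\beta\exp\big\{-\xi(k_\beta)-\tfrac12\|k_\beta\|^2\big\},\qquad k_\beta(s,y)=\rho(\beta_{t-s}-y). \tag{4}$$

Here $\mathrm E_\beta$ averages over an independent standard Brownian motion $\beta$, and $\xi(k)$ is the Wiener integral of $k\in L^2([0,t]\times\mathbb R)$ against $dW$. Note that $\|k_\beta\|=\sigma\sqrt t$.

We also use an elementary property of $\mathcal X$.

$(*)$ *A sequence that is bounded in every norm of $\mathcal X$ and converges locally uniformly converges in $\mathcal X$.*

Indeed, the bound for a smaller exponent $\ell$ controls the tails. In particular, $\mathscr S_{b,\gamma}:\mathcal X^2\to\mathcal X$ is continuous, because $\mathscr S_{b,\gamma}[\mathbf v]$ lies between $v_B$ and $v_T$.

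## 3. The Cole–Hopf transform and the shock position

This section is pathwise. A *lift* of a solution $u$ is a positive continuous function $\phi$ on $[0,\infty)\times\mathbb R$ such that $u=-\phi_x/\phi$ and

$$\partial_t\big(e^{V+\sigma^2t/2}\phi\big)=\tfrac12e^{V+\sigma^2t/2}\phi_{xx},\qquad t>0. \tag{5}$$

By Itô's formula, (5) is the linear equation $d\phi=\frac12\phi_{xx}\,dt-\phi\,dV$.

**Lemma 3.** *Every solution has a lift, unique up to a constant factor. If $\phi,\tilde\phi$ are lifts of $u,\tilde u$, then:*

*(a) $(\phi u+\tilde\phi\tilde u)/(\phi+\tilde\phi)$ is a solution, with lift $\phi+\tilde\phi$;*

*(b) if $\phi\ge\tilde\phi$ at time $s$, then $\phi\ge\tilde\phi$ at all later times.*

*Proof.* Write $\phi=\exp(-g-V-\sigma^2t/2)$. The conditions on a lift become

$$g_x=u-V_x,\qquad g_t=\tfrac12(u_x-u^2),$$

and (3) is their compatibility condition. So $g$ exists for $t>0$ and is unique up to a constant. For a test function $\kappa$ of integral one, $\frac d{dt}\int\kappa g=-\frac12\int(\kappa'u+\kappa u^2)$ is bounded near $t=0$. Since $g_x$ is continuous up to $t=0$, so is $g$.

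(a) The sum satisfies (5), so $-\partial_x\log(\phi+\tilde\phi)$ satisfies (3). This function is jointly continuous and lies between $u$ and $\tilde u$. By $(*)$ it belongs to $C([0,\infty);\mathcal X)$.

(b) The function $w=\log(\phi/\tilde\phi)=\tilde g-g$ satisfies

$$w_x=\tilde u-u,\qquad w_t=\tfrac12w_{xx}-\tfrac12(u+\tilde u)w_x. \tag{6}$$

On a bounded interval $[s,T]$ we have $|u|+|\tilde u|\le C(1+|x|)^{3/4}$, so $w=o(x^2)$ uniformly in time. For large $\lambda$ and any $\alpha>0$, the function $w+\alpha e^{\lambda t}(1+x^2)$ is a strict supersolution of the parabolic equation in (6). It is positive at time $s$ and for large $|x|$, so it cannot have a first zero. Let $\alpha\downarrow0$. ∎

For a pair $\mathbf u$ with lifts $\phi_B,\phi_T$, put $H=\log(\phi_B/\phi_T)$. Then $H_x=\eta$.

**Lemma 4.** *Suppose that $\eta(0,\cdot)$ is positive and has infinite integral on both half-lines. Then the same holds at all times. For each $y$, equation (2) has a unique solution $X_t(y)$ starting from $y$, and*

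$$H(t,X_t(y))=H(0,y). \tag{7}$$

*In particular, $X_t$ maps the measure $\eta(0,y)\,dy$ to $\eta(t,x)\,dx$. Moreover, $\mathscr S_{X_t(b),\gamma}[\mathbf u(t)]$ is a solution. If the lifts are normalized by $H(0,b)=0$, it has lift $\phi_B+e^\gamma\phi_T$.*

*Proof.* By (B), $\eta\ge0$. The strong maximum principle for $\eta_t=\frac12\eta_{xx}-\frac12((u_B+u_T)\eta)_x$ gives $\eta>0$.

The solutions with lifts $\phi_B+2\phi_T$ and $\phi_B+\phi_T$ differ by $\partial_x[G(H)]$, where

$$G(z)=\log\frac{e^z+1}{e^z+2}$$

increases strictly from $-\log2$ to $0$. This difference has integral $\log 2$ exactly when $H(t,\cdot)$ maps onto $\mathbb R$. That is the case at $t=0$, and hence at all times by conservation of mass.

So (7) defines a continuous path, which is $C^1$ for $t>0$ by the implicit function theorem. By (6), the right side of (2) equals $-H_t/H_x$. Thus a path solves (2) exactly when $H$ is constant along it.

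Finally, if $H(0,b)=0$, then $H(t,x)=\int_{X_t(b)}^x\eta(t,y)\,dy$. Hence

$$\frac{\phi_Bu_B+e^\gamma\phi_Tu_T}{\phi_B+e^\gamma\phi_T}=\frac{u_B}{1+e^{\gamma-H}}+\frac{u_T}{1+e^{H-\gamma}}=\mathscr S_{X_t(b),\gamma}[\mathbf u(t)],$$

and Lemma 3(a) applies. ∎

## 4. Stationarity

Let $\mathbf u(0)$ have a translation-invariant law, with $\eta(0,\cdot)>0$ and $\mathbb E\,\eta(0,0)<\infty$. Since $M[\mathbf u(0)]>0$, Lemma 4 applies almost surely.

Take $\omega=(\mathbf u(0),V)$ as the sample point, and let $\theta_y$ translate both components. These maps preserve $\mathbb P$. The set on which (A) and the conclusions of Lemma 4 hold is invariant under all $\theta_y$, and we restrict to it. By uniqueness for (1) and (2),

$$\mathbf u(t;\theta_y\omega)=\theta_y\mathbf u(t;\omega),\qquad X_t(y;\omega)=y+X_t(0;\theta_y\omega).$$

**Lemma 5.** *Let $b_t=X_t(0)$. For every measurable $f\ge0$,*

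$$\mathbb E\big[\eta(0,0)f(\theta_{b_t}\omega)\big]=\mathbb E\big[\eta(t,0)f(\omega)\big].$$

*Proof.* Use translation invariance, substitute $x=X_t(y)$, and use translation invariance again:

$$\begin{aligned}
\mathbb E[\eta(t,0)f(\omega)]&=\mathbb E\int_0^1\eta(t,x)f(\theta_x\omega)\,dx\\
&=\int_{\mathbb R}\mathbb E\big[\eta(0,y)f(\theta_{X_t(y)}\omega)\,\mathbf 1_{[0,1]}(X_t(y))\big]\,dy\\
&=\int_{\mathbb R}\mathbb E\big[\eta(0,0)f(\theta_{b_t}\omega)\,\mathbf 1_{[0,1]}(y+b_t)\big]\,dy.
\end{aligned}$$

The last indicator integrates to $1$ in $y$. ∎

**Proof of Theorem 1.** By translation we may take $b=0$. Let $\mathbf u(0)\sim\nu$ under $\mathbb P$, and write $M=M[\mathbf u(0)]$. Starting from $\hat\nu^{[0]}$ amounts to weighting $\mathbb P$ by $\eta(0,0)/M$.

Apply Lemma 5 to indicators of translation-invariant events. It shows that $\eta(t,0)$ and $\eta(0,0)$ have the same conditional expectation given these events. By Birkhoff's theorem, $M[\mathbf u(t)]=M$ almost surely.

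Now take $f=F(\mathbf u(t))/M$ with $F\ge0$ measurable. Since $M$ is translation invariant and $\mathbf u(t)\sim\nu$,

$$\mathbb E\Big[\frac{\eta(0,0)}{M}F(\theta_{b_t}\mathbf u(t))\Big]=\mathbb E\Big[\frac{\eta(t,0)}{M[\mathbf u(t)]}F(\mathbf u(t))\Big]=\int F\,d\hat\nu^{[0]}.$$

So $\theta_{b_t}\mathbf u(t)\sim\hat\nu^{[0]}$ under the weighted measure. By Lemma 4 and uniqueness, $\theta_{b_t}u(t)=\mathscr S_{0,\gamma}[\theta_{b_t}\mathbf u(t)]$. The third component is thus the same function of the first two at every time. ∎

## 5. Stability

Let $\mathbf u(0)\equiv(a_B,a_T)$. By translation we again take $b=0$. Let $Z_a$ be the lift of $U_a$ with $Z_a(0,x)=e^{-ax}$, and put

$$\phi_B=Z_{a_B},\qquad\phi_T=Z_{a_T},\qquad\Phi=\phi_B+\phi_T,\qquad m=\tfrac12(a_B+a_T).$$

By Lemma 4, $\Phi$ is a lift of $S$, and $\phi_B=\phi_T$ at $(t,b_t)$. We first show that the single ratio $Z_m/\Phi$ controls every localized perturbation. We then compute its rate of decay.

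**Lemma 6.** *If $u(0)$ is a localized shock centred at $0$, there is a deterministic constant $C$ such that, for all $t$ and $x$,*

$$|u-S|\le C\,\eta\,\frac{Z_m}{\Phi}. \tag{8}$$

*Proof.* Let $p=u(0)-S(0)$ and $r(x)=\exp(-\int_{-\infty}^xp)$. Then $r\ge c$ for some $c>0$, and $u$ has a lift $\phi$ with $\phi(0)=r\,\Phi(0)$. Since $\int p=0$, both $r-1$ and $r'$ are $O(e^{-\delta|x|/2})$. Therefore

$$q(x):=\frac{\phi-\Phi}{Z_m}(0,x)=2\,(r(x)-1)\cosh(\delta x/2)$$

is bounded and has bounded derivative.

Fix $A>\sup|q|+\frac2\delta\sup|q'|$. Let $\tilde u$ be the solution with initial value $m-q'/(A+q)$, which takes values in $[a_B,a_T]$. It has a lift $\tilde\phi$ with $\tilde\phi(0)=(A+q)Z_m(0)$. At time $0$ we have $\phi\ge c\Phi$, $\tilde\phi\le2AZ_m$, and

$$\phi+AZ_m=\Phi+\tilde\phi. \tag{9}$$

By Lemma 3, these three relations hold at all times. Apply the operator $-\partial_x-S$, which annihilates $\Phi$, to (9):

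$$\phi\,(u-S)=\tilde\phi\,(\tilde u-S)-AZ_m(U_m-S).$$

By comparison, $\tilde u$, $U_m$ and $S$ all lie between $u_B$ and $u_T$. Hence $c\,\Phi\,|u-S|\le3AZ_m\eta$. ∎

**Lemma 7.** *Let $\varepsilon_t=\sup_x(Z_m/\Phi)(t,x)$. Almost surely, $t^{-1}\log\varepsilon_t\to-\delta^2/8$.*

*Proof.* Put $R=Z_m/\sqrt{\phi_B\phi_T}$.

*Step 1: reduction to the shock position.* Since $u_B\le U_m\le u_T$, the ratio $Z_m/\phi_B$ is nonincreasing in $x$ and $Z_m/\phi_T$ is nondecreasing. Both dominate $Z_m/\Phi$, and both equal $R(t,b_t)$ at $x=b_t$. Using the first for $x\ge b_t$ and the second for $x\le b_t$ gives

$$\tfrac12R(t,b_t)=(Z_m/\Phi)(t,b_t)\le\varepsilon_t\le R(t,b_t). \tag{10}$$

By Lemma 3(b), $\varepsilon_t$ is nonincreasing. So it suffices to prove that $t^{-1}\log R(t,b_t)\to-\delta^2/8$ along the integers. If $\sigma=0$, then $Z_a=e^{-ax+a^2t/2}$ and $R=e^{-\delta^2t/8}$. Assume from now on that $\sigma>0$.

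*Step 2: an estimate at the origin.* We claim that for each $t>0$ there is a constant $\mu_t$ such that, for all $a\in\mathbb R$ and $s>0$,

$$\mathbb P\big(|\log Z_a(t,0)-\tfrac12a^2t-\mu_t|>s\big)\le2e^{-s^2/(2\sigma^2t)}. \tag{11}$$

First let $a=0$. Take an orthonormal basis $(e_j)$ of $L^2([0,t]\times\mathbb R)$. Let $Y_n$ be the conditional expectation of $Z_0(t,0)$ given the independent standard Gaussians $\xi(e_1),\dots,\xi(e_n)$. It is given by (4) with $k_\beta$ replaced by its projection onto the span of $e_1,\dots,e_n$.

The gradient of $-\log Y_n$ in these Gaussians is a weighted average of those projections, so its norm is at most $\sigma\sqrt t$. An $L$-Lipschitz function of a standard Gaussian vector differs from its median by more than $s$ with probability at most $2e^{-s^2/(2L^2)}$ [Le]. By martingale convergence, $\log Y_n\to\log Z_0(t,0)$ almost surely, so the medians are bounded. Let $\mu_t$ be a limit point of them. Fatou's lemma gives (11) for $a=0$.

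For general $a$ we use shear invariance. By the chain rule,

$$\tilde Z(t,x)=e^{ax+a^2t/2}Z_a(t,x+at)$$

solves the stochastic heat equation with $dW(t,x)$ replaced by $dW(t,x+at)$, which is again a white noise. For that noise, $\tilde Z$ is the lift with initial value $1$ of the solution $U_a(t,x+at)-a$, which starts from $0$. By uniqueness, $\tilde Z$ has the law of $Z_0$. Thus $e^{-a^2t/2}Z_a(t,0)=\tilde Z(t,-at)$ has the law of $Z_0(t,0)$, proving (11).

Apply (11) with $a=m,a_B,a_T$ and $s=t^{2/3}$. The constant $\mu_t$ cancels in $\log R$, and $\frac12m^2-\frac14(a_B^2+a_T^2)=-\delta^2/8$. So the event

$$E_t=\big\{|\log R(t,0)+\delta^2t/8|>2t^{2/3}\big\}$$

has probability at most $6\exp(-t^{1/3}/(2\sigma^2))$.

*Step 3: transfer to the shock position.* We have $Z_a(t,0;\theta_x\omega)=e^{ax}Z_a(t,x;\omega)$. The exponential factors cancel in $R$, so $R(t,0;\theta_x\omega)=R(t,x;\omega)$. Since $\eta(0,0)=\delta$, Lemma 5 gives

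$$\delta\,\mathbb P\big(|\log R(t,b_t)+\delta^2t/8|>2t^{2/3}\big)=\mathbb E\big[\eta(t,0)\mathbf 1_{E_t}\big]\le C\,\mathbb P(E_t)^{1/2}.$$

The inequality uses Cauchy–Schwarz and the moment bound in (C). The right side is summable over integer $t$, and the Borel–Cantelli lemma finishes the proof. ∎

**Proof of Theorem 2.**

*Part (ii).* For every $\lambda>0$, the inequality $2Z_m\le\lambda\phi_B+\lambda^{-1}\phi_T$ holds at time $0$, and hence always by Lemma 3. Minimizing over $\lambda$ gives $Z_m\le\sqrt{\phi_B\phi_T}$. Thus $Z_m/\Phi\le e^{-|H|/2}$, and in particular $\varepsilon_t\le1$. Integrate (8), substituting $z=H(t,x)$ and $dz=\eta\,dx$:

$$\|u(t)-S(t)\|_{L^1}\le C\int_{\mathbb R}\min\{\varepsilon_t,e^{-|z|/2}\}\,dz=4C\varepsilon_t\big(1+\log(1/\varepsilon_t)\big).$$

Lemma 7 gives the stated bound.

For equality, take the solution with lift $\Phi+Z_m$, so that $u-S=-\partial_x\log(1+Z_m/\Phi)$. Initially $Z_m/\Phi=1/(2\cosh(\delta x/2))$, so $u(0)$ is a localized shock centred at $0$. At each time $Z_m/\Phi$ vanishes as $x\to\pm\infty$. Hence $\|u(t)-S(t)\|_{L^1}\ge2\log(1+\varepsilon_t)$, and Lemma 7 applies again.

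*Part (i).* Choose continuous, compactly supported functions $p_n$ with $\int p_n=0$ and $p_n\to p$ in $L^1$. Part (ii) applies to the solutions started from $S(0)+p_n$. By the $L^1$ contraction in (B), almost surely

$$\limsup_{t\to\infty}\|u(t)-S(t)\|_{L^1}\le\|p-p_n\|_{L^1}\quad\text{for every }n.$$

Let $n\to\infty$.

*Part (iii).* Recall that $b^{(1)}=0$, and put $\mathbf w_t=\theta_{b_t}\mathbf u(t)$. By (C), the variables $\eta(t,0)$ are bounded in $L^2$, hence uniformly integrable. For bounded continuous $F$ on $\mathcal X^2$, Lemma 5 and (C) therefore give

$$\mathbb EF(\mathbf w_t)=\frac1\delta\,\mathbb E\big[\eta(t,0)F(\mathbf u(t))\big]\longrightarrow\int F\,d\hat\nu^{[0]}_{a_B,a_T}.$$

So $\mathbf w_t\to\mathbf v$ in law.

By (7), the integral of $\eta(t,\cdot)$ from $b_t$ to $X_t(b^{(i)})$ equals $\gamma_i$. Hence

$$\mathscr S_{X_t(b^{(i)}),0}[\mathbf u(t)]=\mathscr S_{b_t,\gamma_i}[\mathbf u(t)].$$

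Lemmas 6 and 7, applied with the origin moved to $b^{(i)}$, now give

$$\big|\theta_{b_t}u_i(t)-\mathscr S_{0,\gamma_i}[\mathbf w_t]\big|\le\alpha_i(t)\,\theta_{b_t}\eta(t)\quad\text{on }\mathbb R,$$

where the random scalars $\alpha_i(t)$ tend to $0$ almost surely. Since $\theta_{b_t}\eta(t)$ converges in law in $\mathcal X$, the right side tends to $0$ in probability in each norm of $\mathcal X$. The continuity of $\mathscr S_{0,\gamma_i}$ and Slutsky's theorem give the joint convergence. ∎

## References

Statement numbers in [DGR], [DR] and [DS1] refer to the arXiv versions.

[BC] L. Bertini and N. Cancrini, *The stochastic heat equation: Feynman–Kac formula and intermittence*, J. Stat. Phys. 78 (1995), 1377–1401.

[DG] A. Dunlap and Y. Gu, *Jointly stationary solutions of periodic Burgers flow*, arXiv:2310.11647.

[DGR] A. Dunlap, C. Graham and L. Ryzhik, *Stationary solutions to the stochastic Burgers equation on the line*, Comm. Math. Phys. 382 (2021), 875–949; arXiv:1910.07464.

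[DR] A. Dunlap and L. Ryzhik, *Viscous shock solutions to the stochastic Burgers equation*, Arch. Ration. Mech. Anal. 242 (2021), 937–971; arXiv:2009.04369.

[DS1] A. Dunlap and E. Sorensen, *Viscous shock fluctuations in KPZ*, arXiv:2406.06502.

[DS2] A. Dunlap and E. Sorensen, *Invariant measures and shocks in the KPZ fixed point*, arXiv:2508.15598.

[FS] H. Freistühler and D. Serre, *$L^1$ stability of shock waves in scalar viscous conservation laws*, Comm. Pure Appl. Math. 51 (1998), 291–301.

[IO] A. M. Il'in and O. A. Oleinik, *Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time*, Mat. Sb. 51 (1960), 191–216.

[Le] M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.

[LT] G. Last and H. Thorisson, *Invariant transports of stationary random measures and mass-stationarity*, Ann. Probab. 37 (2009), 790–813.

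[Sa] D. H. Sattinger, *On the stability of waves of nonlinear parabolic systems*, Adv. Math. 22 (1976), 312–355.
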